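\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Continuity of the density of states]{An elementary proof of the continuity of the density of states in the single-site distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hislop and Marx showed that, for random Schr\"odinger operators on $\Z^d$, the density of states measure (DOSm) is H\"older continuous, and the integrated density of states (IDS) log-H\"older continuous, in the single-site probability measure. We give a short, self-contained proof of their theorem from two facts about finite matrices: adding a positive matrix raises the eigenvalues by a total amount equal to its trace, and a Gram determinant is a product of squared distances. The proof uses none of the three theorems behind the later argument of Shamis, namely Kantorovich--Rubinstein duality, the Ky Fan inequalities, and the Craig--Simon theorem. For the DOSm it gives a Lipschitz bound whose constant depends on the dimension alone.
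\end{abstract}

\maketitle

\tableofcontents

\section{Introduction: The density of states as a function of the single-site measure}\label{sec:intro}

This note concerns the response of the density of states of a discrete random Schr\"odinger operator to a change of its \emph{single-site probability measure}. Its purpose is to give an elementary proof of the main theorem of Hislop and Marx \cite[Theorem 1.1]{HM1}.

The operators in question act on $\ell^2(\Z^d)$ and are given by
\begin{equation}\label{eq:H}
H_\omega=\Delta+\sum_{j\in\mathcal J}\omega_jP_j,\qquad (\Delta\psi)(x)=\sum_{|y-x|=1}\psi(y),
\end{equation}
where the $\omega_j$ are independent with common law $\nu$, and the $P_j$ are the rank-$N$ projections specified in [H1] below. The \emph{density of states measure} (DOSm) $n_\nu$ and the \emph{integrated density of states} (IDS) $N_\nu$ are defined by
\begin{equation}\label{eq:dos}
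n_\nu(f):=\frac1N\,\E_\nu\{\Tr(P_0f(H_\omega)P_0)\},\qquad N_\nu(E):=n_\nu((-\infty,E)).
\end{equation}
Here and below, a measure applied to a function denotes the integral.

\subsection{Statement of the results}

We work under the same hypothesis as \cite{HM1}.
\begin{description}
\item[{[H1]}] Fix $d,K\in\N$ and $C>0$, and put $N=K^d$ and $\mathcal J=K\Z^d$. For $j\in\mathcal J$, the operator $P_j$ projects onto the sites of the \emph{block} $\Lambda_j=j+\{0,\dots,K-1\}^d$. The law $\nu$ belongs to the set $\mathcal P([-C,C])$ of Borel probability measures on $[-C,C]$. Thus $\|H_\omega\|\le r:=2d+C$, and $n_\nu\in\mathcal P([-r,r])$.
\end{description}

For a function $f$ on a compact interval $I$, let $L_f$ be its Lipschitz constant and let $\|f\|_{\Lip}:=\|f\|_\infty+L_f$. The weak-$^*$ topology of $\mathcal P(I)$ is induced by the metric
\begin{equation}\label{eq:dw}
d_w(\mu,\nu):=\sup\{|\mu(f)-\nu(f)| : \|f\|_{\Lip}\le1\},
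\end{equation}
see \cite[Theorem 12]{Dudley}. We take $I=[-C,C]$ for single-site measures and $I=[-r,r]$ for the DOSm.

\begin{theorem}\label{thm:main}
Assume \textup{[H1]}.
\begin{itemize}
\item[(i)] The map $\nu\mapsto n_\nu$ and, for each $E\in\R$, the map $\nu\mapsto N_\nu(E)$ are weak-$^*$ continuous on $\mathcal P([-C,C])$.
\item[(ii)] For all $\mu,\nu\in\mathcal P([-C,C])$,
\begin{equation}\label{eq:main-dos}
d_w(n_\mu,n_\nu)\le(4d+1)\,d_w(\mu,\nu).
\end{equation}
If $0<d_w(\mu,\nu)<1$, then for all $E\in\R$,
\begin{equation}\label{eq:main-ids}
|N_\mu(E)-N_\nu(E)|\le\frac{8d+2+\log(1+4r^2)}{\log\big(1/d_w(\mu,\nu)\big)}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:constants}
In \cite[Theorem 1.1]{HM1}, the bounds are $\gamma\,d_w(\mu,\nu)^{1/(1+2d)}$ and $C_2/\log(1/d_w(\mu,\nu))$, both for $d_w(\mu,\nu)<\rho$. Theorem \ref{thm:main} gives them with $\gamma=4d+1$ and any $\rho\in(0,1)$. The constants in \cite{HM1} are described as depending only on $d$ and $N$, but $C$ is a fixed part of the model there, and the expressions obtained for $\gamma$ and $C_2$ both contain $r$. Here only $C_2$ does. This cannot be avoided: Appendix A shows that no pair $(C_2,\rho)$ works for all $C$.
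\end{remark}

\subsection{Earlier work on continuity in the distribution and in the energy}

Hislop and Marx \cite{HM1} approximate $f$ by Bernstein polynomials, count the random variables on which the local trace in \eqref{eq:dos} then depends, and change the laws of these variables one at a time. Their H\"older exponent comes from balancing this count against the approximation error. They reach the IDS through piecewise linear test functions and the theorem of Craig and Simon \cite{CS}, which says that the IDS is log-H\"older continuous in the energy.

The closest work to this note, and the shortest earlier proof we know, is that of Shamis \cite{Shamis}. She couples the two potentials by Kantorovich--Rubinstein duality and compares finite-volume eigenvalues by the Ky Fan inequalities. This gives a sharp Lipschitz bound in the Kantorovich--Rubinstein metric, and hence \eqref{eq:main-dos} with a constant depending on $C$. For the IDS she also invokes \cite{CS}. Hislop and Marx \cite{HM3} later recovered Lipschitz continuity, which they credit to Kachkovskiy as well, by applying their method to traces over large balls and using quantile functions.

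We keep the finite-volume trace of \cite{Shamis}, and from \cite{HM1} we keep the piecewise linear test function and the replacement of one variable at a time, a device that goes back to Lindeberg \cite{Lindeberg}. Combining them removes the main tools of both proofs. Changing one variable is a perturbation of one sign, so the min-max principle is the only eigenvalue inequality needed. The resulting function of one variable is itself a test function for $d_w$, so no coupling is needed. Finally, the number of variables is cancelled by the volume, so nothing has to be balanced.

Continuity in the energy cannot be bypassed, since translating $\nu$ translates $N_\nu$. Craig and Simon \cite{CS} deduce it from a lower bound on a logarithmic integral of the DOSm, which they obtain from the Thouless formula on strips. We use the same deduction, but read off the lower bound from one Gram determinant. The geometric fact behind it is that the eigenvalue equation can be solved layer by layer in one lattice direction. This fact also drives the dimension counts of Delyon and Souillard \cite{DS} and of Bourgain and Klein \cite{BK}, as well as the monotone labelling method of Bordenave, Sen and Vir\'ag \cite{BSV} and Bordenave \cite{Bordenave}. Determinants have long been used to control eigenvalues in this way; see Thouless \cite{Thouless} and L\"uck \cite{Lueck}. No result of these papers is used in our proof.

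\subsection{Plan of the paper}

Section \ref{sec:main} states two estimates for finite matrices and derives Theorem \ref{thm:main} from them. Section \ref{sec:lemmas} proves the two estimates. Appendix A, which is not part of the proof, contains the example announced in Remark \ref{rem:constants}.

\section{Continuity of the density of states from two matrix estimates}\label{sec:main}

For $\ell\in K\N$, the cube $\Lambda=\{0,\dots,\ell-1\}^d$ is a union of $m=\ell^d/N$ blocks. Let $H_\omega^\Lambda$ be the restriction of the matrix of $H_\omega$ to $\Lambda\times\Lambda$. It depends on $m$ random variables, and its spectrum lies in $[-r,r]$. We first recall a standard formula, with its proof.

\begin{lemma}[Finite-volume formula]\label{lem:volume}
For every continuous function $f$ on $[-r,r]$,
\[
n_\nu(f)=\lim_{\ell\to\infty}\ell^{-d}\,\E_\nu\{\Tr f(H_\omega^\Lambda)\}.
\]
\end{lemma}

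\begin{proof}
Both $n_\nu(f)$ and the expression under the limit are linear in $f$ and bounded by $\|f\|_\infty$, so we may assume that $f$ is a polynomial, of degree $k$ say. By translation invariance, $n_\nu(f)=\ell^{-d}\,\E_\nu\sum_{x\in\Lambda}\langle\delta_x,f(H_\omega)\delta_x\rangle$. The bounded diagonal entries of $f(H_\omega)$ and $f(H_\omega^\Lambda)$ agree on $\Lambda$, except at the $O(\ell^{d-1})$ sites within distance $k$ of its complement.
\end{proof}

The two estimates are deterministic. Their proofs are given in section \ref{sec:lemmas}.

\begin{lemma}[Single-site lemma]\label{lem:site}
Let $f$ be Lipschitz on $[-r,r]$ and let $\Lambda_j\subseteq\Lambda$. Fix all variables other than $\omega_j$, and let $g(t)$ be the value of $\Tr f(H_\omega^\Lambda)$ at $\omega_j=t\in[-C,C]$. Then there is a constant $c$ such that
\[
\|g-c\|_{\Lip}\le(4d+1)N\|f\|_{\Lip}.
\]
\end{lemma}

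\begin{lemma}[Determinant lemma]\label{lem:det}
For all $\omega$, all $E\in\R$ and all $\epsilon>0$,
\[
\det\big((H_\omega^\Lambda-E)^2+\epsilon^2\big)\ge\epsilon^{2\ell^{d-1}}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from part (ii), because $d_w$ induces the weak-$^*$ topology. Write $\eta=d_w(\mu,\nu)$ and $\gamma=4d+1$.

\smallskip\noindent
1. \emph{The DOSm.} Let $\|f\|_{\Lip}\le1$. In the expectation of $\Tr f(H_\omega^\Lambda)$, change the laws of the $m$ variables from $\nu$ to $\mu$, one after another. At each step, integrate first over the variable being changed. By Lemma \ref{lem:site} and \eqref{eq:dw}, for all values of the other variables this inner integral changes by
\[
|\mu(g)-\nu(g)|=|\mu(g-c)-\nu(g-c)|\le\gamma N\eta.
\]
Adding up the $m$ steps gives
\[
\big|\E_\mu\{\Tr f(H_\omega^\Lambda)\}-\E_\nu\{\Tr f(H_\omega^\Lambda)\}\big|\le m\gamma N\eta=\ell^d\gamma\eta,
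\]
and Lemma \ref{lem:volume} yields \eqref{eq:main-dos}.

\smallskip\noindent
2. \emph{Short intervals.} Let $|E|\le r$ and $0<\epsilon<1$, and put $\phi(s)=\log((s-E)^2+\epsilon^2)$. Lemma \ref{lem:det} says that $\Tr\phi(H_\omega^\Lambda)\ge2\ell^{d-1}\log\epsilon$, so $n_\nu(\phi)\ge0$ by Lemma \ref{lem:volume}. Now $\phi\le\log(1+4r^2)$ on $[-r,r]$, while on $[E,E+\epsilon]$ we have $\phi\le\log(2\epsilon^2)\le\log(1+4r^2)-\log(1/\epsilon^2)$. Therefore
\begin{equation}\label{eq:log}
0\le n_\nu(\phi)\le\log(1+4r^2)-\log(1/\epsilon^2)\;n_\nu([E,E+\epsilon]).
\end{equation}

\smallskip\noindent
3. \emph{The IDS.} For $|E|>r$ we have $N_\mu(E)=N_\nu(E)$, so let $|E|\le r$ and $0<\eta<1$. Take $\epsilon=\sqrt\eta$, and let $f$ be equal to $1$ on $(-\infty,E]$, equal to $0$ on $[E+\epsilon,\infty)$, and affine on $[E,E+\epsilon]$. Then $\|f\|_{\Lip}\le2/\epsilon$, and \eqref{eq:main-dos} gives
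\[
N_\mu(E)\le n_\mu(f)\le n_\nu(f)+2\gamma\sqrt\eta\le N_\nu(E)+n_\nu([E,E+\epsilon])+2\gamma\sqrt\eta.
\]
By \eqref{eq:log}, $n_\nu([E,E+\epsilon])\le\log(1+4r^2)/\log(1/\eta)$. Also $\sqrt\eta\le1/\log(1/\eta)$. This bounds $N_\mu(E)-N_\nu(E)$ by the right side of \eqref{eq:main-ids}, and we finish by interchanging $\mu$ and $\nu$.
\end{proof}

\section{Proofs of the matrix estimates}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:site}]
Extend $f$ continuously to $\R$ by constants, which changes neither $\|f\|_\infty$ nor $L_f$. If $A$ is Hermitian and $B\ge0$, the ordered eigenvalues satisfy $\lambda_k(A+B)\ge\lambda_k(A)$ by the min-max principle. Hence
\begin{equation}\label{eq:trace}
|\Tr f(A+B)-\Tr f(A)|\le L_f\sum_k\big(\lambda_k(A+B)-\lambda_k(A)\big)=L_f\Tr B.
\end{equation}
Write $H(t)$ for $H_\omega^\Lambda$ at $\omega_j=t$. We apply \eqref{eq:trace} twice.

\smallskip\noindent
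1. For $t\ge s$ we have $H(t)-H(s)=(t-s)P_j\ge0$, so $L_g\le NL_f$.

\smallskip\noindent
2. As in Dirichlet--Neumann bracketing, let $B=\sum|\delta_x+\delta_y\rangle\langle\delta_x+\delta_y|\ge0$, summed over the nearest neighbors $x\in\Lambda_j$ and $y\in\Lambda\setminus\Lambda_j$. There are at most $2dN$ such pairs, so $\Tr B\le4dN$. Subtracting $B$ cancels the hopping between $\Lambda_j$ and $\Lambda\setminus\Lambda_j$. Thus $H(t)-B=D(t)\oplus D'$, where $D(t)$ is $N\times N$ and $D'$ does not depend on $t$. With $c=\Tr f(D')$ we get
\[
|g(t)-c|\le|\Tr f(D(t))|+L_f\Tr B\le N\|f\|_\infty+4dNL_f.
\]
Adding the two bounds proves the lemma.
\end{proof}

\begin{remark}
Step 2 serves only to make the constant in \eqref{eq:main-dos} independent of $C$. Step 1 alone gives $\|g-g(0)\|_{\Lip}\le(1+C)NL_f$, which is enough for fixed $C$. Used in the same replacement argument, it also gives the sharp bound of \cite{Shamis},
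\[
|n_\mu(f)-n_\nu(f)|\le L_f\,\sup\{|\mu(h)-\nu(h)|:L_h\le1\}.
\]
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:det}]
With $A=H_\omega^\Lambda-E$, the matrix $A^2+\epsilon^2$ is the Gram matrix of the vectors
\[
v_x=(A\delta_x,\epsilon\delta_x)\in\ell^2(\Lambda)\oplus\ell^2(\Lambda),\qquad x\in\Lambda.
\]
List the sites so that the first coordinate $x_1$ is nondecreasing. By Gram--Schmidt, $\det(A^2+\epsilon^2)=\prod_xh_x^2$, where $h_x$ is the distance from $v_x$ to the span of its predecessors.

The second component of $v_x$ equals $\epsilon$ at $x$, where that of every predecessor vanishes. So $h_x\ge\epsilon$ for all $x$. If $x+e_1\in\Lambda$, where $e_1=(1,0,\dots,0)$, then the first component of $v_x$ equals $1$ at $x+e_1$. That of every predecessor vanishes there, because $x$ is the only site $y$ with $|y-(x+e_1)|\le1$ and $y_1\le x_1$. So $h_x\ge1$ for all $x$ other than the $\ell^{d-1}$ sites with $x_1=\ell-1$.
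\end{proof}

\section{Appendix A: The bound for the IDS must depend on the support}

The following example shows that the estimate $|N_\mu(E)-N_\nu(E)|\le C_2/\log(1/d_w(\mu,\nu))$ for $d_w(\mu,\nu)<\rho$ cannot hold with both $C_2$ and $\rho$ independent of $C$.

\begin{prop}
Fix $d$ and $N$. For all sufficiently large $C$, there are $\mu,\nu\in\mathcal P([-C,C])$ and $E\in\R$ with
\[
d_w(\mu,\nu)\le2C^{-1/2},\qquad N_\nu(E)-N_\mu(E)\ge2^{-2d-2}N^{-1}.
\]
\end{prop}

\begin{proof}
1. Put $\epsilon=C^{-1/2}$. Let $\mu$ give mass $1/2$ to each of $0$ and $C$, and let $\nu$ be its translate by $-2\epsilon$. Then $d_w(\mu,\nu)\le2\epsilon$ and $N_\nu(E)=N_\mu(E+2\epsilon)$ for all $E$.

\smallskip\noindent
2. Choose a unit vector $\varphi\in\operatorname{Ran}P_0$ with $P_0\Delta\varphi=E_0\varphi$, so that $|E_0|\le2d$. The vector $u=(1-P_0)\Delta\varphi$ has norm at most $2d$ and is supported in the $2d$ blocks sharing a face with $\Lambda_0$. Under $\mu$, with probability $2^{-2d-1}$ we have $\omega_0=0$ and $\omega_j=C$ on these $2d$ blocks. On this event,
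\[
\|(H_\omega-E_0)(\varphi-u/C)\|=\|(\Delta-E_0)u\|/C\le8d^2/C.
\]
The spectral projection $\Pi$ of $H_\omega$ for $(E_0-\epsilon,E_0+\epsilon)$ then satisfies
\[
\|(1-\Pi)\varphi\|\le2d/C+8d^2/(C\epsilon).
\]
The right side tends to $0$ as $C\to\infty$, so $\Tr(P_0\Pi P_0)\ge\|\Pi\varphi\|^2\ge1/2$ on this event for large $C$. Taking $E=E_0-\epsilon$, we conclude that
\[
N_\nu(E)-N_\mu(E)=n_\mu([E_0-\epsilon,E_0+\epsilon))\ge2^{-2d-2}N^{-1}.\qedhere
\]
\end{proof}

\end{document}
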